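\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\Ke}{\mathcal K_e^n}
\newcommand{\comb}[3]{{#1}^{1-#3}{#2}^{#3}}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bfseries Minkowski and Brunn--Minkowski inequalities for the first Dirichlet eigenvalue beyond the logarithmic exponent}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\noindent{\bfseries Abstract.} For volume, the $L_p$ Brunn--Minkowski theory of origin-symmetric convex bodies stops at $p=0$. We show that for the first Dirichlet eigenvalue it continues to $p=-2$, up to an absolute constant. For every $-2\leqslant p<0$ we prove the $L_p$ Minkowski inequality, and the $L_p$ Brunn--Minkowski inequality with any number of summands, for all origin-symmetric convex bodies in all dimensions. The constant is at most $7.1$ and is $1+O(p^2)$ as $p\to0$. The exponent $-2$ is optimal, and for volume, torsional rigidity, spectral zeta functions and chord integrals no negative exponent is possible. At $p=0$ we strengthen the logarithmic Minkowski inequality for the eigenvalue by a relative entropy term, which makes it an equality for all pairs of parallel boxes.

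\vskip 20pt
\section{\bf Introduction}

We work in $\R^n$, $n\geqslant2$. Let $\Ke$ be the class of origin-symmetric convex bodies, that is, of compact convex sets $K=-K$ with interior points. The support function of $K$ is $h_K$, and its volume is $|K|$. A positive continuous function $f$ on the unit sphere $\Sph$ determines the Wulff shape
\[
 [f]=\{x\in\R^n:x\cdot u\leqslant f(u)\text{ for all }u\in\Sph\}.
\]

The $L_p$ Brunn--Minkowski theory combines convex bodies by taking $p$-means of support functions, and its inequalities become stronger as $p$ decreases. The case $p=1$ is classical. At $p=0$ the combination is $\comb KL\theta=[h_K^{1-\theta}h_L^\theta]$, and B\"or\"oczky, Lutwak, Yang, and Zhang \cite{BLYZ} conjectured that
\begin{equation}\label{eq:logbm}
 |\comb KL\theta|\geqslant|K|^{1-\theta}|L|^\theta,\qquad K,L\in\Ke,\quad 0<\theta<1.
\end{equation}
They settled the case $n=2$. Exponents close to $1$ were reached by Kolesnikov--Milman \cite{KM} and Chen--Huang--Li--Liu \cite{CHLL}, and E.~Milman \cite{MilmanCentro} proved an isomorphic form of the conjecture. The inequality \eqref{eq:logbm} was proved in every dimension in the OpenAI preprint \cite{OpenAI}, and it was extended to centered bodies by Liu, Sun, and Xiong \cite{LSX}. For volume this is the end of the scale. Boxes violate the inequality for every $p<0$, and uniqueness in the even $L_p$ Minkowski problem is lost as well \cite{MilmanIso}.

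There is a parallel theory for the first Dirichlet eigenvalue $\lambda_1(K)$ of $-\Delta$ on $\intt K$. Its Brunn--Minkowski inequality is due to Brascamp and Lieb \cite{BL}, and its Minkowski problem was solved by Jerison \cite{Jerison}. Hu \cite{Hu} studied the range $0\leqslant p<1$ by second variations. Let $\phi_K$ be the positive first eigenfunction with $\int_K\phi_K^2=1$, and let $\nu_K$ be the Gauss map. The \emph{cone eigenvalue measure} of Crasta and Fragal\`a \cite{CrF} and its normalization to a probability measure are
\[
 \lambda_1(K,\omega)=\int_{\nu_K^{-1}(\omega)}(x\cdot\nu_K)\,|\nabla\phi_K|^2\,d\mathcal H^{n-1},
 \qquad \eta_K=\frac{\lambda_1(K,\cdot)}{2\lambda_1(K)}.
\]
Recently Liu, Lu, and Sun \cite{LLS} transferred \eqref{eq:logbm} to $\lambda_1$, spectral zeta functions, torsional rigidity, and chord integrals. For the eigenvalue, their theorem is equivalent to the logarithmic Minkowski inequality
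\begin{equation}\label{eq:logmink}
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K\geqslant\frac12\log\frac{\lambda_1(K)}{\lambda_1(L)},\qquad K,L\in\Ke .
\end{equation}

In this paper we ask whether $p=0$ is the end of the scale for these functionals too. For the last three it is. For the eigenvalue it is not. The first hint comes from boxes:
\[
 \lambda_1\Bigl(\prod_{i=1}^n[-a_i,a_i]\Bigr)=\frac{\pi^2}4\sum_{i=1}^na_i^{-2}
\]
is \emph{linear} in the numbers $a_i^{-2}$. We show that, up to an absolute constant, $\lambda_1(K)$ is a norm of the function $h_K^{-2}$ on the whole class $\Ke$.

\vskip 3pt
For $-2\leqslant p<0$ put
\[
 C_p=\min\Bigl\{\frac{\pi|p|/2}{\sin(\pi|p|/2)},\ 7.1^{|p|/2}\Bigr\},
\]
where the first entry is $+\infty$ at $p=-2$. Thus $C_p\leqslant7.1$, and $C_p=1+\frac{\pi^2}{24}p^2+O(p^4)$ as $p\to0$. Our main result is the $L_p$ Minkowski inequality in the optimal range of exponents.

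\begin{theorem}\label{thm:minkowski}
Let $K,L\in\Ke$ and $-2\leqslant p<0$. Then
\begin{equation}\label{eq:main}
 \int_{\Sph}\Bigl(\frac{h_L}{h_K}\Bigr)^p\,d\eta_K\leqslant C_p\Bigl(\frac{\lambda_1(K)}{\lambda_1(L)}\Bigr)^{\frac p2}.
\end{equation}
If $p<-2$, then in no dimension does \eqref{eq:main} hold on $\Ke$ with a finite constant.
\end{theorem}

The constant depends neither on the dimension nor on the shapes of the bodies. Since $C_p^{1/|p|}\to1$, the inequality \eqref{eq:logmink} is the limit of \eqref{eq:main} as $p\to0$. For volume and for the other three functionals of \cite{LLS}, the analogue of \eqref{eq:main} is false for every $p<0$ and every constant (Lemma~\ref{lem:others}).

The endpoint $p=-2$ is of interest even when $L$ is the unit ball $B^n$. It then gives the scale-invariant boundary estimate
\begin{equation}\label{eq:cubic}
 \int_{\partial K}(x\cdot\nu_K)^3\,|\nabla\phi_K|^2\,d\mathcal H^{n-1}\leqslant14.2\,\lambda_1(B^n),\qquad K\in\Ke .
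\end{equation}
For a ball the left side is $2\lambda_1(B^n)$. So the ball is extremal up to the factor $7.1$, however elongated $K$ may be.

The corresponding Brunn--Minkowski inequality has the same constant for any number of bodies.

\begin{theorem}\label{thm:bm}
Let $K_1,\ldots,K_N\in\Ke$, $\alpha_1,\ldots,\alpha_N>0$, and $-2\leqslant p<0$. If $M=\bigl[(\sum_j\alpha_jh_{K_j}^p)^{1/p}\bigr]$, then
\[
 \lambda_1(M)^{-\frac p2}\leqslant C_p\sum_{j=1}^N\alpha_j\lambda_1(K_j)^{-\frac p2}.
\]
\end{theorem}

Take $p=-2$ and all $\alpha_j=1$. Schmuckenschl\"ager's inequality \cite{Schm}, which also follows from Royen's Gaussian correlation inequality \cite{Royen}, states that $\lambda_1(\bigcap_jK_j)\leqslant\sum_j\lambda_1(K_j)$. Theorem~\ref{thm:bm} gives this bound, up to the factor $7.1$, for the body $M\subseteq\bigcap_jK_j$, which may be smaller by a factor $\sqrt N$. Applying Schmuckenschl\"ager's inequality to $N^{-1/2}\bigcap_jK_j\subseteq M$ would lose a factor $N$. Versions for nonsymmetric bodies and for the Cheeger constant are given in Corollary~\ref{cor:cheeger}.

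The $L_p$ Minkowski problem for the eigenvalue prescribes the measure $d\mu_p(K,\cdot)=h_K^{-p}\,d\lambda_1(K,\cdot)$. For $p=0$, even solutions are unique \cite{LLS}. For negative $p$ we obtain the following estimates. They require no assumption on the data.

\begin{theorem}\label{thm:problem}
Let $K,L\in\Ke$.
\begin{enumerate}
\item[(i)] If $-2<p<0$ and $\mu_p(K,\cdot)=\mu_p(L,\cdot)$, then
\[
 C_p^{-\frac2{2+p}}\leqslant\frac{\lambda_1(L)}{\lambda_1(K)}\leqslant C_p^{\frac2{2+p}},
 \qquad \int_{\Sph}\Bigl(\frac{h_K}{h_L}\Bigr)^2d\eta_K\leqslant7.1\,C_p^{\frac2{2+p}}.
\]
\item[(ii)] If $\mu_{-2}(K,\cdot)=c\,\mu_{-2}(L,\cdot)$, then $7.1^{-1}\leqslant c\leqslant7.1$.
\end{enumerate}
\end{theorem}

At $p=-2$, every pair of parallel boxes satisfies \eqref{eq:main} with constant $1$ and with equality. In \eqref{eq:logmink}, by contrast, equality holds only for dilates \cite{LLS}. Our last theorem closes this gap at $p=0$, with no loss of constants.

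\begin{theorem}\label{thm:entropy}
Let $K,L\in\Ke$, and let $e_1,\ldots,e_n$ be an orthonormal basis of $\R^n$. Then
\begin{equation}\label{eq:entropy}
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\lambda_1(K,\cdot)\geqslant\sum_{i=1}^n\|\partial_{e_i}\phi_K\|_2^2\,\log\frac{\|\partial_{e_i}\phi_K\|_2^2}{\|\partial_{e_i}\phi_L\|_2^2}.
\end{equation}
Equality holds whenever $K$ and $L$ are boxes with edges parallel to the basis. Consequently, with $\Pi_K=\lambda_1(K)^{-1}\int_K\nabla\phi_K\otimes\nabla\phi_K\,dx$ and $\|\cdot\|_{\tr}$ the trace norm,
\begin{equation}\label{eq:pinsker}
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K\geqslant\frac12\log\frac{\lambda_1(K)}{\lambda_1(L)}+\frac14\|\Pi_K-\Pi_L\|_{\tr}^2 .
\end{equation}
\end{theorem}

One natural question is left open. We expect that $C_p$ can be replaced by $1$ in Theorems~\ref{thm:minkowski} and~\ref{thm:bm}, but we do not prove this for any $p<0$. In particular, Theorem~\ref{thm:problem} falls short of uniqueness.

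The proof of Theorem~\ref{thm:minkowski} uses no second variation. Its main input is the Gaussian conjugate Rogers--Shephard inequality of Milman, Nakamura, and Tsuji \cite{MNT}, in the spectral form found by Faifman and Polterovich \cite{FP}. We cut $K$ with the bodies $\alpha K+tL$ and integrate over all scales $t$. Each direction is then seen at its own scale $t\approx h_K/h_L$. Because $\lambda_1$ is homogeneous of degree $-2$, the costs of the cuts add up to a Frullani integral, whose value is a multiple of $\lambda_1(L)$.

Theorem~\ref{thm:entropy} combines the heat trace method of \cite{LLS} with a simultaneous deformation of the Euclidean structure. Such deformations of a single body were studied in \cite{FP}, and Gaussian inequalities with several covariances in \cite{MNT2}.

Section~\ref{sec:prelim} states the known results that we use. Theorem~\ref{thm:minkowski} is proved in Section~\ref{sec:minkowski}, Theorems~\ref{thm:bm} and~\ref{thm:problem} in Section~\ref{sec:bm}, and Theorem~\ref{thm:entropy} in Section~\ref{sec:entropy}.

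\vskip 20pt
\section{\bf Preliminaries}\label{sec:prelim}

\subsection{Convex bodies and Wulff shapes}

We refer to Schneider \cite{Schneider} for the facts below. Support functions are extended to $\R^n$ by homogeneity. They satisfy
\[
 h_{sK+tL}=sh_K+th_L\quad(s,t\geqslant0),\qquad h_{K\cap L}\leqslant\min\{h_K,h_L\}.
\]
For positive $f\in C(\Sph)$ we have $h_{[f]}\leqslant f$, with equality almost everywhere with respect to the surface area measure $S_{[f]}$.

The logarithmic combination commutes with invertible linear maps. For Cartesian powers we have
\begin{equation}\label{eq:powers}
 \comb{(K^j)}{(L^j)}\theta\subseteq(\comb KL\theta)^j .
\end{equation}
This is seen by testing with vectors that have a single nonzero block. Equality holds in \eqref{eq:powers} \cite[Lemma~2.2]{LLS}, but we do not need it. We write $\log_+s=\max\{\log s,0\}$.

\subsection{The first Dirichlet eigenvalue}

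The functional $\lambda_1$ is nonincreasing with respect to inclusion, and $\lambda_1(tK)=t^{-2}\lambda_1(K)$. By its definition, $\lambda_1(K,\cdot)$ is absolutely continuous with respect to $S_K$. Jerison's variational formula \cite[Theorem~7.5]{Jerison}, in the form given in \cite[Section~6.2]{LLS}, is
\begin{equation}\label{eq:variation}
 \frac d{dt}\lambda_1\bigl([h_Ke^{tg}]\bigr)\Bigr|_{t=0}=-\int_{\Sph}g\,d\lambda_1(K,\cdot),\qquad g\in C(\Sph).
\end{equation}
The same formula holds with $1+tg$ in place of $e^{tg}$. Taking $g=1$ shows that $\lambda_1(K,\Sph)=2\lambda_1(K)$.

For a box $Q=\prod_i[-a_i,a_i]$ the eigenfunction is $\phi_Q=\prod_ia_i^{-1/2}\cos\frac{\pi x_i}{2a_i}$. Hence $\lambda_1(Q,\cdot)$ is concentrated on $\{\pm e_1,\ldots,\pm e_n\}$, and
\begin{equation}\label{eq:box}
 \lambda_1(Q,\{\pm e_i\})=\frac{\pi^2}{2a_i^2}=2\|\partial_{e_i}\phi_Q\|_2^2 .
\end{equation}

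The first of our two main inputs is \eqref{eq:logmink}, which we restate.

\begin{lemma}[{\cite[Theorem~1.2 and Lemma~5.1]{LLS}}]\label{lem:logmink}
For $K,N\in\Ke$,
\[
 \int_{\Sph}\log\frac{h_K}{h_N}\,d\lambda_1(K,\cdot)\leqslant\lambda_1(K)\log\frac{\lambda_1(N)}{\lambda_1(K)}\leqslant\lambda_1(N)-\lambda_1(K).
\]
\end{lemma}

The second is the following inequality.

\begin{lemma}[{\cite[Theorem~1.3]{FP}}]\label{lem:sub}
For $K,B\in\Ke$,
\[
 \lambda_1(K\cap B)+\lambda_1(K+B)\leqslant\lambda_1(K)+\lambda_1(B).
\]
\end{lemma}

Lemma~\ref{lem:sub} is obtained by applying to sampled Brownian paths the inequality $\gamma(K)\gamma(B)\leqslant\gamma(K\cap B)\gamma(K+B)$ of \cite{MNT}. That inequality holds for all centered Gaussian measures $\gamma$ and all origin-symmetric convex sets.

\subsection{The heat trace}

Let $Z_K(t)=\sum_ke^{-t\lambda_k(K)}$, where $\lambda_k(K)$ are the Dirichlet eigenvalues of $K$. For $K\in\Ke$ and $t>0$, with the convention $x_0=x_j$,
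\begin{equation}\label{eq:trace}
 Z_K(t)=\lim_{j\to\infty}\Bigl(\frac j{4\pi t}\Bigr)^{\frac{nj}2}\int_{K^j}\exp\Bigl(-\frac j{4t}\sum_{i=1}^j|x_i-x_{i-1}|^2\Bigr)\,dx_1\cdots dx_j .
\end{equation}
Moreover, $\lambda_1(K)=-\lim_{t\to\infty}t^{-1}\log Z_K(t)$. See \cite{BL} and \cite[Section~3.2]{LLS}.

\vskip 20pt
\section{\bf Minkowski inequalities with negative exponents}\label{sec:minkowski}

\subsection{An integration principle}

The next theorem turns a first-order inequality of slow growth into one whose growth matches the degree of homogeneity.

\begin{theorem}\label{thm:principle}
Let $\gamma>0$, and let $F:\Ke\to(0,\infty)$ be nonincreasing with respect to inclusion and homogeneous of degree $-\gamma$. Let $\psi:(0,\infty)\to[0,\infty)$ be nonincreasing and zero on $[1,\infty)$. Fix $K\in\Ke$ and a finite Borel measure $m$ on $\Sph$, and assume the following.
\begin{itemize}
\item[\textbf{(T)}] $\displaystyle\int_{\Sph}\psi\Bigl(\frac{h_N}{h_K}\Bigr)\,dm\leqslant F(N)-F(K)$ for all $N\in\Ke$ with $N\subseteq K$.
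\item[\textbf{(S)}] $F(K\cap B)+F(K+B)\leqslant F(K)+F(B)$ for all $B\in\Ke$.
\end{itemize}
Then, for all $L\in\Ke$ and $0<\alpha<1$,
\[
 \Bigl(\int_0^{1-\alpha}s^{\gamma-1}\psi(\alpha+s)\,ds\Bigr)\int_{\Sph}\Bigl(\frac{h_K}{h_L}\Bigr)^\gamma dm\leqslant F(L)\log\Bigl(1+\frac1\alpha\Bigr).
\]
\end{theorem}

\begin{proof}
Write $\beta=1+\alpha$ and $\rho=h_K/h_L$.

\textbf{Step 1.} An estimate at one scale.

For $t>0$ let $B_t=\alpha K+tL$ and $N_t=K\cap B_t$. Then
\[
 \frac{h_{N_t}}{h_K}\leqslant\frac{h_{B_t}}{h_K}=\alpha+\frac t\rho,\qquad K+B_t=\beta K+tL .
\]
By the monotonicity of $\psi$, then (T), then (S),
\begin{equation}\label{eq:onescale}
 \int_{\Sph}\psi\Bigl(\alpha+\frac t\rho\Bigr)\,dm\leqslant F(N_t)-F(K)\leqslant F(\alpha K+tL)-F(\beta K+tL).
\end{equation}
We multiply \eqref{eq:onescale} by $t^{\gamma-1}$ and integrate over $t\in(0,\infty)$.

\textbf{Step 2.} The integral of the left side.

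By Tonelli's theorem and the substitution $t=\rho s$,
\[
 \int_0^\infty t^{\gamma-1}\int_{\Sph}\psi\Bigl(\alpha+\frac t\rho\Bigr)\,dm\,dt=\Bigl(\int_0^{1-\alpha}s^{\gamma-1}\psi(\alpha+s)\,ds\Bigr)\int_{\Sph}\rho^\gamma\,dm .
\]

\textbf{Step 3.} The integral of the right side.

Let $\Phi(s)=F(L+sK)$ for $s>0$. This function is nonincreasing, and $0<\Phi\leqslant F(L)$. By homogeneity, $t^\gamma F(cK+tL)=\Phi(c/t)$ for $c>0$. The substitution $s=1/t$ therefore gives
\[
 \int_0^\infty t^{\gamma-1}\bigl(F(\alpha K+tL)-F(\beta K+tL)\bigr)\,dt=\int_0^\infty\bigl(\Phi(\alpha s)-\Phi(\beta s)\bigr)\,\frac{ds}s .
\]
The last integrand is nonnegative. For $0<\varepsilon<R$,
\[
 \int_\varepsilon^R\bigl(\Phi(\alpha s)-\Phi(\beta s)\bigr)\,\frac{ds}s
 =\int_{\alpha\varepsilon}^{\beta\varepsilon}\Phi(s)\,\frac{ds}s-\int_{\alpha R}^{\beta R}\Phi(s)\,\frac{ds}s\leqslant F(L)\log\frac\beta\alpha .
\]
Let $\varepsilon\to0$ and $R\to\infty$. Together with Steps 1 and 2, this proves the theorem.
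\end{proof}

\subsection{Proof of Theorem~\ref{thm:minkowski}}

\begin{proof}
Write $q=-p$, $\rho=h_K/h_L$, and $r=\lambda_1(L)/\lambda_1(K)$. The inequality \eqref{eq:main} then reads $\int\rho^q\,d\eta_K\leqslant C_p\,r^{q/2}$.

\textbf{Step 1.} The bound with constant $7.1^{q/2}$, for $0<q\leqslant2$.

Apply Theorem~\ref{thm:principle} with
\[
 F=\lambda_1,\qquad\gamma=2,\qquad m=\lambda_1(K,\cdot),\qquad\psi(s)=\log_+\frac1s .
\]
Condition (T) follows from Lemma~\ref{lem:logmink}, because $h_N\leqslant h_K$ when $N\subseteq K$. Condition (S) is Lemma~\ref{lem:sub}. A direct computation gives
\[
 \kappa(\alpha):=\int_0^{1-\alpha}s\log\frac1{\alpha+s}\,ds=\frac14-\alpha+\frac34\alpha^2+\frac{\alpha^2}2\log\frac1\alpha .
\]
Take $\alpha=\frac1{10}$. Then $\kappa(\alpha)>0.169$ and $\log(1+\frac1\alpha)=\log11<2.398$. Since $m=2\lambda_1(K)\eta_K$, we obtain
\begin{equation}\label{eq:endpoint}
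 \int_{\Sph}\rho^2\,d\eta_K\leqslant\frac{2.398}{0.338}\,r\leqslant7.1\,r .
\end{equation}
For $0<q<2$, Jensen's inequality gives $\int\rho^q\,d\eta_K\leqslant(7.1\,r)^{q/2}$.

\textbf{Step 2.} The bound with constant $\frac{\pi q/2}{\sin(\pi q/2)}$, for $0<q<2$.

For $t>0$ let $N=K\cap tL$. Then $h_K/h_N\geqslant\max\{1,\rho/t\}$. By Lemma~\ref{lem:sub}, $\lambda_1(N)\leqslant\lambda_1(K)+t^{-2}\lambda_1(L)$. The first inequality of Lemma~\ref{lem:logmink} now gives
\begin{equation}\label{eq:tail}
 \int_{\Sph}\log_+\frac\rho t\,d\eta_K\leqslant\frac12\log\Bigl(1+\frac r{t^2}\Bigr).
\end{equation}
We have $\int_0^\infty t^{q-1}\log_+(\rho/t)\,dt=\rho^q/q^2$. Substituting $t^2=rx$ and integrating by parts, we also have
\[
 \int_0^\infty t^{q-1}\log\Bigl(1+\frac r{t^2}\Bigr)\,dt=\frac{r^{q/2}}q\int_0^\infty\frac{x^{\frac q2-1}}{1+x}\,dx=\frac{\pi\,r^{q/2}}{q\sin(\pi q/2)} .
\]
Multiplying \eqref{eq:tail} by $q^2t^{q-1}$ and integrating in $t$ yields
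\[
 \int_{\Sph}\rho^q\,d\eta_K\leqslant\frac{\pi q/2}{\sin(\pi q/2)}\,r^{q/2}.
\]
Steps 1 and 2 prove \eqref{eq:main}.

\textbf{Step 3.} Failure for $q>2$.

For $R\geqslant1$ let $Q_R=[-1,1]^{n-1}\times[-R,R]$, and take $K=Q_R$ and $L=Q_1$. By \eqref{eq:box},
\[
 \eta_K(\{\pm e_n\})=\frac{R^{-2}}{n-1+R^{-2}}\geqslant\frac1{nR^2},\qquad r=\frac n{n-1+R^{-2}}\leqslant2 .
\]
Since $\rho(\pm e_n)=R$, we get $\int\rho^q\,d\eta_K\geqslant R^{q-2}/n$. This tends to infinity with $R$, while $r$ stays bounded.
\end{proof}

\begin{remark}
With $10$ in place of $7.1$, the endpoint inequality \eqref{eq:endpoint} does not depend on \eqref{eq:logbm}. Indeed, Brascamp and Lieb \cite{BL} proved that $\lambda_1((1-\theta)K+\theta N)\leqslant(1-\theta)\lambda_1(K)+\theta\lambda_1(N)$. Differentiating at $\theta=0$ by \eqref{eq:variation} gives (T) with $\psi(s)=\max\{1-s,0\}$. Now $\int_0^{1-\alpha}s\,\psi(\alpha+s)\,ds=(1-\alpha)^3/6$, and $\alpha=\frac1{10}$ gives the constant $(\log11)/0.243<10$.
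\end{remark}

Besides \eqref{eq:cubic}, the endpoint inequality gives a dimension-free bound for the mass of the cone eigenvalue measure on a subspace.

\begin{corollary}
Let $K\in\Ke$, and let $\xi$ be a nonzero proper subspace of $\R^n$. Let $\mathrm P_\xi K$ be the orthogonal projection of $K$ onto $\xi$, regarded as a convex body in $\xi$. Then
\[
 \lambda_1(K,\Sph\cap\xi)\leqslant14.2\,\lambda_1(\mathrm P_\xi K).
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:endpoint} to $L=\mathrm P_\xi K\times R(B^n\cap\xi^\perp)$. We have $h_L=h_K$ on $\xi$, and $\lambda_1(L)=\lambda_1(\mathrm P_\xi K)+R^{-2}\lambda_1(B^n\cap\xi^\perp)$. Let $R\to\infty$.
\end{proof}

\subsection{The other geometric functionals}

Let $\mathcal F$ be one of the following, raised to the power that makes it homogeneous of degree one: volume, torsional rigidity, a spectral zeta function $\zeta_\sigma$ with $\sigma>\frac n2$, or a chord integral $I_s$ with $1<s<n+1$. Let $\eta_K^{\mathcal F}$ be its normalized cone measure, which is absolutely continuous with respect to $S_K$.

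We use two facts. For volume they follow from \eqref{eq:logbm} and $|Q_R|=2^nR$. For the other functionals they are \cite[Theorem~1.2, Lemma~5.1, and Section~6.3]{LLS}. First, for $K,L\in\Ke$,
\begin{equation}\label{eq:others}
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K^{\mathcal F}\geqslant\log\frac{\mathcal F(L)}{\mathcal F(K)}.
\end{equation}
Second, $\mathcal F(Q_R)=R^{b+o(1)}$ as $R\to\infty$, for some $b\in(0,1)$.

\begin{lemma}\label{lem:others}
For every $p<0$,
\[
 \sup_{K,L\in\Ke}\Bigl(\frac{\mathcal F(K)}{\mathcal F(L)}\Bigr)^p\int_{\Sph}\Bigl(\frac{h_L}{h_K}\Bigr)^p\,d\eta_K^{\mathcal F}=\infty .
\]
\end{lemma}

\begin{proof}
The measure $\eta_{Q_R}^{\mathcal F}$ is concentrated on the coordinate directions. So \eqref{eq:others} with $K=Q_R$ and $L=Q_{R'}$ reads
\[
 \eta_{Q_R}^{\mathcal F}(\{\pm e_n\})\log\frac{R'}R\geqslant\log\frac{\mathcal F(Q_{R'})}{\mathcal F(Q_R)} .
\]
Letting $R'\to\infty$ gives $\eta_{Q_R}^{\mathcal F}(\{\pm e_n\})\geqslant b$ for every $R\geqslant1$. For $K=Q_R$ and $L=Q_1$, the expression under the supremum is therefore at least $bR^{|p|(1-b)+o(1)}$. This is unbounded.
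\end{proof}

\vskip 20pt
\section{\bf Brunn--Minkowski inequalities and the Minkowski problem}\label{sec:bm}

\subsection{Brunn--Minkowski inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:bm}]
The identity $h_M^p=\sum_j\alpha_jh_{K_j}^p$ holds $S_M$-almost everywhere, and hence $\eta_M$-almost everywhere. By Theorem~\ref{thm:minkowski},
\[
 1=\sum_{j=1}^N\alpha_j\int_{\Sph}\Bigl(\frac{h_{K_j}}{h_M}\Bigr)^p\,d\eta_M\leqslant C_p\,\lambda_1(M)^{\frac p2}\sum_{j=1}^N\alpha_j\lambda_1(K_j)^{-\frac p2}.\qedhere
\]
\end{proof}

\begin{remark}
For even $f\in C(\Sph)$ define
\[
 \|f\|=\sup_{K\in\Ke}\frac12\int_{\Sph}|f|\,h_K^2\,d\lambda_1(K,\cdot).
\]
By \eqref{eq:cubic} this supremum is finite, so it defines a norm. Taking $K=L$ in the supremum, and using \eqref{eq:endpoint} for the upper bound, we get
\[
 \lambda_1(L)\leqslant\|h_L^{-2}\|\leqslant7.1\,\lambda_1(L),\qquad L\in\Ke .
\]
This is the norm mentioned in the introduction.
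\end{remark}

The Cheeger constant $\mathrm{Ch}(K)$ is the infimum of the ratio of perimeter to volume over subsets of $K$ of positive volume. Every convex body satisfies
\begin{equation}\label{eq:buser}
 \frac14\,\mathrm{Ch}(K)^2\leqslant\lambda_1(K)\leqslant\frac{\pi^2}4\,\mathrm{Ch}(K)^2 .
\end{equation}
The lower bound is Cheeger's inequality. The upper bound is due to Parini for $n=2$ and to Brasco \cite{Brasco} in general.

We also use a theorem of Lieb \cite{Lieb}. If $A,B\subset\R^n$ are nonempty bounded open sets, then $\lambda_1(A\cap(B+x))<\lambda_1(A)+\lambda_1(B)$ for some $x\in\R^n$.

\begin{corollary}\label{cor:cheeger}
Let $K_1,\ldots,K_N$ be convex bodies. When they all contain the origin in their interiors, write $M=\bigl[(\sum_jh_{K_j}^{-2})^{-1/2}\bigr]$.
\begin{enumerate}
\item[(i)] If all $K_j$ are origin-symmetric, then $\mathrm{Ch}(M)^2\leqslant7.1\,\pi^2\sum_j\mathrm{Ch}(K_j)^2$.
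\item[(ii)] In general, each $K_j$ can be translated, independently of the others, so that it contains the origin in its interior and $\lambda_1(M)\leqslant14.2\sum_j\lambda_1(K_j)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:bm} and \eqref{eq:buser}.

For (ii), apply Lieb's theorem to $\intt K_j$ and $-\intt K_j$. It gives a point $x_j$ such that $K_j\cap(x_j-K_j)$ is a convex body with eigenvalue less than $2\lambda_1(K_j)$. Translate $K_j$ by $-x_j/2$. Then $D_j=K_j\cap(-K_j)$ belongs to $\Ke$, and $\lambda_1(D_j)<2\lambda_1(K_j)$. Since $M\supseteq\bigl[(\sum_jh_{D_j}^{-2})^{-1/2}\bigr]$, Theorem~\ref{thm:bm} applied to the bodies $D_j$ gives the claim.
\end{proof}

\subsection{The Minkowski problem}

\begin{proof}[Proof of Theorem~\ref{thm:problem}]
Suppose that $-2\leqslant p<0$ and $\mu_p(K,\cdot)=c\,\mu_p(L,\cdot)$. Let $r=\lambda_1(L)/\lambda_1(K)$. Integrating $h_L^p$ against both measures and using Theorem~\ref{thm:minkowski}, we obtain
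\[
 2c\,\lambda_1(L)=\int_{\Sph}\Bigl(\frac{h_L}{h_K}\Bigr)^p\,d\lambda_1(K,\cdot)\leqslant2\lambda_1(K)\,C_p\,r^{-\frac p2}.
\]
Thus $c\,r^{1+\frac p2}\leqslant C_p$. Exchanging $K$ and $L$ gives $c\,r^{1+\frac p2}\geqslant C_p^{-1}$.

For $p=-2$ this is (ii). For $p>-2$ and $c=1$ it is the first assertion of (i), and the second then follows from \eqref{eq:endpoint}.
\end{proof}

\vskip 20pt
\section{\bf A remainder term in the logarithmic Minkowski inequality}\label{sec:entropy}

This section is independent of Sections~\ref{sec:minkowski} and~\ref{sec:bm}.

\subsection{Varying the Euclidean structure}

We begin with a Gaussian consequence of \eqref{eq:logbm}. The passage from volume to weighted integrals follows an idea of Saroglou \cite{Sar}.

\begin{lemma}\label{lem:gauss}
Let $K,L\in\mathcal K_e^d$, $\ell_1,\ldots,\ell_N\in\R^d$, and $0<\theta<1$. For $D\in\mathcal K_e^d$ and $a\in\R^N$ put
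\[
 G(D,a)=\int_D\exp\Bigl(-\sum_{i=1}^Ne^{-2a_i}(\ell_i\cdot x)^2\Bigr)\,dx .
\]
Then $G(\comb KL\theta,\theta a)\geqslant G(K,0)^{1-\theta}G(L,a)^\theta$.
\end{lemma}

\begin{proof}
For $r\in\R^N$ let
\[
 P(r)=\{x\in\R^d:|\ell_i\cdot x|\leqslant e^{r_i}\text{ for all }i\},\qquad w(r)=\prod_{i=1}^N2\exp(2r_i-e^{2r_i}).
\]
The function $w$ is log-concave. Since $\int_c^\infty2\exp(2s-e^{2s})\,ds=\exp(-e^{2c})$, Tonelli's theorem gives
\begin{equation}\label{eq:layer}
 G(D,a)=\int_{\R^N}|D\cap P(r)|\,w(r-a)\,dr .
\end{equation}

Fix $r,r'\in\R^N$, and put $r_\theta=(1-\theta)r+\theta r'$. The support function of $K\cap P(r)$ is at most $h_K$, and it is at most $e^{r_i}$ at $\pm\ell_i$. The same holds for $L\cap P(r')$, with $h_L$ and $e^{r_i'}$. Hence
\[
 \comb{(K\cap P(r))}{(L\cap P(r'))}\theta\subseteq(\comb KL\theta)\cap P(r_\theta).
\]
By \eqref{eq:logbm} in $\R^d$ and the log-concavity of $w$,
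\begin{multline*}
 |(\comb KL\theta)\cap P(r_\theta)|\,w(r_\theta-\theta a)\\
 \geqslant\bigl(|K\cap P(r)|\,w(r)\bigr)^{1-\theta}\bigl(|L\cap P(r')|\,w(r'-a)\bigr)^\theta .
\end{multline*}
The Pr\'ekopa--Leindler inequality in $\R^N$ and \eqref{eq:layer} complete the proof.
\end{proof}

For a symmetric matrix $S$ and $D\in\Ke$, a linear change of variables shows that
\begin{equation}\label{eq:rayleigh}
 \lambda_1(e^{-S/2}D)=\min\Bigl\{\int_De^S\nabla v\cdot\nabla v\,dx:\ v\in H_0^1(\intt D),\ \|v\|_2=1\Bigr\}.
\end{equation}
The next theorem reduces to the eigenvalue inequality of \cite{LLS} when $S=0$. When $K=L$, it is the symmetric case of \cite[Theorem~1.1]{FP}.

\begin{theorem}\label{thm:joint}
Let $K,L\in\Ke$ and $0<\theta<1$, and let $S$ be a symmetric matrix. Then
\[
 \lambda_1\bigl(e^{-\theta S/2}(\comb KL\theta)\bigr)\leqslant\lambda_1(K)^{1-\theta}\lambda_1(e^{-S/2}L)^\theta .
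\]
\end{theorem}

\begin{proof}
Write $M=\comb KL\theta$, and choose orthonormal coordinates in which $S=\operatorname{diag}(s_1,\ldots,s_n)$. Let $D\in\Ke$ and $c\in\R$. A change of variables in \eqref{eq:trace} shows that $Z_{e^{-cS/2}D}(t)$ is the limit, as $j\to\infty$, of
\[
 \Bigl(\frac j{4\pi t}\Bigr)^{\frac{nj}2}e^{-\frac{cj}2\tr S}\int_{D^j}\exp\Bigl(-\frac j{4t}\sum_{i=1}^j\sum_{k=1}^ne^{-cs_k}(x_{i,k}-x_{i-1,k})^2\Bigr)\,dx .
\]
The logarithm of the factor in front of the integral is affine in $c$.

Apply Lemma~\ref{lem:gauss} in $\R^{nj}$ to $K^j$ and $L^j$, with the linear forms $\sqrt{j/(4t)}\,(x_{i,k}-x_{i-1,k})$ and with $a_{i,k}=s_k/2$. Using \eqref{eq:powers} and letting $j\to\infty$, we obtain
\[
 Z_{e^{-\theta S/2}M}(t)\geqslant Z_K(t)^{1-\theta}Z_{e^{-S/2}L}(t)^\theta .
\]
Take logarithms, divide by $-t$, and let $t\to\infty$. This gives
\[
 \lambda_1(e^{-\theta S/2}M)\leqslant(1-\theta)\lambda_1(K)+\theta\lambda_1(e^{-S/2}L).
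\]

Now replace $S$ by $S+\tau I$, where $e^\tau=\lambda_1(K)/\lambda_1(e^{-S/2}L)$. By homogeneity, the last inequality becomes $e^{\theta\tau}\lambda_1(e^{-\theta S/2}M)\leqslant\lambda_1(K)$, which is the assertion.
\end{proof}

As a by-product, the logarithmic Brunn--Minkowski inequality holds for the eigenvalue in Faber--Krahn position, that is, for $\Lambda(K)=\inf_{T\in\mathrm{SL}(n)}\lambda_1(TK)$.

\begin{corollary}
For $K,L\in\Ke$ and $0<\theta<1$, we have $\Lambda(\comb KL\theta)\leqslant\Lambda(K)^{1-\theta}\Lambda(L)^\theta$.
\end{corollary}

\begin{proof}
Given $T_0,T_1\in\mathrm{SL}(n)$, write $T_1T_0^{-1}=Oe^{-S/2}$, with $O$ orthogonal and $S$ symmetric of trace zero. Theorem~\ref{thm:joint}, applied to $T_0K$ and $T_0L$, gives
\[
 \Lambda(\comb KL\theta)\leqslant\lambda_1\bigl(e^{-\theta S/2}T_0(\comb KL\theta)\bigr)\leqslant\lambda_1(T_0K)^{1-\theta}\lambda_1(T_1L)^\theta .
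\]
Take the infimum over $T_0$ and $T_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}

\begin{proof}
Put $A_i=\|\partial_{e_i}\phi_K\|_2^2$ and $B_i=\|\partial_{e_i}\phi_L\|_2^2$. These numbers are positive, and their sums are $\lambda_1(K)$ and $\lambda_1(L)$. Let $S$ be the symmetric matrix with $Se_i=\log(A_i/B_i)\,e_i$, and let $M_\theta=\comb KL\theta$.

\textbf{Step 1.} An inequality for $0<\theta<1$.

Testing \eqref{eq:rayleigh} with $\phi_L$ gives $\lambda_1(e^{-S/2}L)\leqslant\sum_iA_i=\lambda_1(K)$. Let $v_\theta\geqslant0$ be the minimizer in \eqref{eq:rayleigh} for the body $M_\theta$ and the matrix $\theta S$. By Theorem~\ref{thm:joint},
\begin{equation}\label{eq:vtheta}
 \int_{M_\theta}e^{\theta S}\nabla v_\theta\cdot\nabla v_\theta\,dx\leqslant\lambda_1(K).
\end{equation}
The matrix $e^{\theta S}-I-\theta S$ is positive semidefinite, and $\|\nabla v_\theta\|_2^2\geqslant\lambda_1(M_\theta)$. Hence
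\begin{equation}\label{eq:quotient}
 \frac{\lambda_1(K)-\lambda_1(M_\theta)}\theta\geqslant\int_{M_\theta}S\nabla v_\theta\cdot\nabla v_\theta\,dx .
\end{equation}

\textbf{Step 2.} The limit $\theta\to0^+$.

By \eqref{eq:variation}, the left side of \eqref{eq:quotient} tends to $\int\log(h_L/h_K)\,d\lambda_1(K,\cdot)$.

For the right side, let $c_\theta=\max_{\Sph}(h_L/h_K)^\theta$. Then $M_\theta\subseteq c_\theta K$ and $c_\theta\to1$. Extend $v_\theta$ by zero, and put $w_\theta(x)=c_\theta^{n/2}v_\theta(c_\theta x)$. This function is nonnegative, belongs to $H_0^1(\intt K)$, and has $\|w_\theta\|_2=1$. With $\|S\|$ the operator norm, \eqref{eq:vtheta} gives
\[
 \|\nabla w_\theta\|_2^2\leqslant c_\theta^2\,e^{\theta\|S\|}\lambda_1(K)\longrightarrow\lambda_1(K).
\]
The eigenvalue $\lambda_1(K)$ is simple. Expanding $w_\theta$ in the Dirichlet eigenfunctions of $K$ therefore shows that $w_\theta\to\phi_K$ in $H^1$. Thus
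\[
 \int_{M_\theta}S\nabla v_\theta\cdot\nabla v_\theta\,dx=c_\theta^{-2}\int_KS\nabla w_\theta\cdot\nabla w_\theta\,dx\longrightarrow\sum_{i=1}^nA_i\log\frac{A_i}{B_i}.
\]
This proves \eqref{eq:entropy}.

\textbf{Step 3.} Boxes, and the inequality \eqref{eq:pinsker}.

Suppose that $K$ and $L$ are boxes with edges parallel to the basis. By \eqref{eq:box}, $\lambda_1(K,\{\pm e_i\})=2A_i$ and $h_L(e_i)/h_K(e_i)=(A_i/B_i)^{1/2}$. So \eqref{eq:entropy} is an equality.

For general $K$ and $L$, choose a basis that diagonalizes $\Pi_K-\Pi_L$. The numbers $\bar A_i=A_i/\lambda_1(K)$ and $\bar B_i=B_i/\lambda_1(L)$ form two probability vectors, and $\sum_i|\bar A_i-\bar B_i|=\|\Pi_K-\Pi_L\|_{\tr}$. Dividing \eqref{eq:entropy} by $2\lambda_1(K)$ gives
\[
 \int_{\Sph}\log\frac{h_L}{h_K}\,d\eta_K\geqslant\frac12\log\frac{\lambda_1(K)}{\lambda_1(L)}+\frac12\sum_{i=1}^n\bar A_i\log\frac{\bar A_i}{\bar B_i}.
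\]
By Pinsker's inequality, the last sum is at least $\frac12\bigl(\sum_i|\bar A_i-\bar B_i|\bigr)^2$. This proves \eqref{eq:pinsker}.
\end{proof}

\vskip 20pt
\end{document}
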